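\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{algorithm,algpseudocode}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\load}{\operatorname{load}}

\begin{document}
\title{Deterministic Contention Resolution\\for Submodular Function Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider maximizing a non-negative submodular function, given by a value
oracle, over a down-closed family of sets. The standard general method is
continuous greedy followed by a contention resolution scheme, and both of its
steps are randomized.

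We show that this method can be derandomized with an arbitrarily small loss.
Every monotone $(\beta,c)$-balanced scheme yields a deterministic algorithm that
makes polynomially many value queries and has ratio $(1-\epsilon)c(1-e^{-\beta})$
for monotone objectives and $(1-\epsilon)c\beta e^{-\beta}$ for general ones. The
algorithm runs in polynomial time if the scheme itself can be evaluated
deterministically. For schemes that are not monotone, we obtain a ratio of
$\Omega(\beta c/\ln(e/c))$. For $k$-column sparse packing constraints of width
$W$, we give deterministic polynomial-time algorithms with ratio
$\Omega(1/k^{1/\lfloor W\rfloor})$, and with ratio $(1-\epsilon)(1-1/e)$ for
monotone objectives when $W=\Omega(\ln(k/\epsilon)/\epsilon^2)$. The former
matches the randomized bound and answers a question left by Azar and Gamzu.
\end{abstract}

\section{Introduction}

A function $f:2^{[n]}\to\bbR_+$ is \emph{submodular} if its marginal values
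$f_S(j)=f(S\cup\{j\})-f(S)$ satisfy $f_S(j)\ge f_T(j)$ for all $S\subseteq T$ and
$j\notin T$. It is \emph{monotone} if no marginal value is negative. We access
$f$ through a value oracle, and assume neither monotonicity nor
$f(\emptyset)=0$. We wish to maximize $f$ over a down-closed family
$\cI\subseteq2^{[n]}$, and denote an optimal set by $S^*$. The family comes with
a \emph{relaxation}: a down-closed polytope $P\subseteq[0,1]^n$ that contains the
characteristic vectors of the feasible sets, and over which linear functions can
be maximized in deterministic polynomial time.

For $y\in[0,1]^n$, let $R(y)$ contain each $j$ independently with probability
$y_j$. A \emph{contention resolution scheme} is a randomized map $\pi$ that
assigns to every set $R$ a feasible subset $\pi(R)\subseteq R$. Write
$\pi_j(R)=\Pr[j\in\pi(R\cup\{j\})]$. The scheme is \emph{$c$-balanced at $y$} if
$\E\,\pi_j(R(y))\ge c$ whenever $y_j>0$, and \emph{monotone} if every $\pi_j$ is
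non-increasing. For $\beta,c\in(0,1]$, a \emph{$(\beta,c)$-balanced scheme for
$P$} provides a $c$-balanced scheme at every $y\in\beta P$. Throughout the paper,
\[
\alpha(t)=\begin{cases}1-e^{-t}&\text{if $f$ is monotone,}\\
te^{-t}&\text{otherwise.}\end{cases}
\]

\medskip\noindent{\bf Previous work.}
Continuous greedy~\cite{CCPV} and its measured version~\cite{FNS} find
$y\in\beta P$ with $\E f(R(y))\ge(\alpha(\beta)-o(1))f(S^*)$. Chekuri, Vondr\'ak
and Zenklusen~\cite{CVZ} introduced contention resolution schemes, and proved
that a monotone scheme turns $R(y)$ into a feasible set while keeping a $c$
fraction of its expected value. The resulting ratio $c\,\alpha(\beta)$ applies to
matroids, matchings, knapsacks, sparse packing constraints, and their
intersections. The method of conditional expectations does not derandomize it
directly, since the multilinear extension $\E f(R(y))$ is an average of
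exponentially many oracle values.

Deterministic counterparts have been found for particular constraints.
Buchbinder and Feldman treated the unconstrained and cardinality
cases~\cite{BF18}, and obtained $1-1/e-\epsilon$ for a monotone function over a
matroid~\cite{BF24}. They then introduced the extended multilinear extension and
a deterministic pipage rounding for it over matroids~\cite{BF25}. Very recently,
Chen, Gao, Lin, Sun and Zhang~\cite{CGLSZ} characterized the optimal ratio for
non-monotone functions, which lies between $0.464$ and $0.471$. They attain it
deterministically for one matroid or a fixed number of knapsacks. To our
knowledge, no derandomization was known for contention resolution in general.

The gap is already present for packing constraints $Ax\le b$ with
$A\in[0,1]^{m\times n}$ and $b\in[1,\infty)^m$. Let
$W=\min\{b_i/A_{ij}:A_{ij}>0\}$ be their width, and suppose that every column has
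at most $k$ non-zero entries. Bansal, Korula, Nagarajan and
Srinivasan~\cite{BKNS} gave a randomized
$\Omega(1/k^{1/\lfloor W\rfloor})$-approximation for monotone $f$, which matches
the integrality gap of the natural linear program. Azar and Gamzu~\cite{AG} gave
deterministic algorithms for monotone $f$ with ratio $\Omega(1/m^{1/W})$, and
with ratio $(1-\epsilon)(1-1/e)$ when $W=\Omega(\ln m/\epsilon^2)$. They raised
the problem of matching~\cite{BKNS} deterministically, and obtained
$\Omega(1/(Wk^{1/W}))$ for binary matrices.

\medskip\noindent{\bf Our contribution.}
We derandomize the general method. To state running times, we call a scheme
\emph{explicit} if the following tasks can be performed deterministically, in
time polynomial in the input size and $1/\gamma$:
\begin{enumerate}
\item[(E1)] Given $j$ and any $y'\in[0,1]^n$, compute $\E\,\pi_j(R(y'))$ up to an
additive error $\gamma$.
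\item[(E2)] Given $R$ and $v\in\bbR_+^n$, find a feasible $I\subseteq R$ with
$\sum_{j\in I}v_j\ge(1-\gamma)\sum_{j\in R}v_j\pi_j(R)$.
\end{enumerate}
Neither task involves $f$.

\begin{theorem}\label{th:main}
Fix $\beta,c,\epsilon\in(0,1]$, and let $P$ have a monotone $(\beta,c)$-balanced
scheme. There is a deterministic algorithm that makes polynomially many value
queries and finds $I\in\cI$ with
$f(I)\ge(1-\epsilon)\,c\,\alpha(\beta)f(S^*)$. If the scheme is explicit, the
algorithm runs in polynomial time.
\end{theorem}

For an example, suppose that the elements of $R$ receive independent random
labels from a range of polynomial size. Suppose also that the survival of $j$ is
decided by its label and a constant number of sums of polynomially bounded
integers, with one term per labeled element. Then dynamic programming solves
(E1), and conditional expectations solve (E2). This class is closed under
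intersecting a constant number of constraints, and contains the alteration scheme
of~\cite{BKNS} for fixed $k$ and polynomially bounded integer data. The optimal
monotone scheme for bipartite matchings~\cite{BZ} is explicit too, by convolution
and maximum weight matching.

The main ingredient is a rounding theorem. Given numbers $z_T\ge0$ for
$T\subseteq[n]$, pick each set $T$ a Poisson$(z_T)$ number of times,
independently. Let $G(z)$ be the expected value of $f$ on the union of the picked
sets. Up to a change of coordinates, $G$ is the extended multilinear extension
of~\cite{BF25}. Let $\load_j(z)=\sum_{T\ni j}z_T$, so that $j$ is in the union
with probability $1-e^{-\load_j(z)}$.

\begin{theorem}\label{th:round}
Fix $K$, $c$ and $\epsilon>0$. Let $z$ be given by its non-zero entries, with
$\sum_Tz_T\le K$. Let $\pi$ be a monotone scheme that is $c$-balanced at a point
$y$ with $y_j\ge1-e^{-\load_j(z)}$ for all $j$. There is a deterministic
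algorithm that makes polynomially many value queries and finds $I\in\cI$ with
$f(I)\ge(1-\epsilon)\,c\,G(z)$. If $\pi$ is explicit, the algorithm runs in
polynomial time.
\end{theorem}

The analysis of~\cite{CVZ} needs the scheme to be monotone. We show that
dropping this requirement costs at most a factor $O(\ln(e/c))$. We are not aware
of such a guarantee even for randomized algorithms.

\begin{theorem}\label{th:any}
Let $P$ have an explicit $(\beta,c)$-balanced scheme, monotone or not. There is a
deterministic $\Omega(\beta c/\ln(e/c))$-approximation algorithm whose running
time is polynomial in the input size, $1/\beta$ and $1/c$. If the solution must
also be independent in $d$ matroids, given by oracles, the ratio is
$\Omega(\min\{\beta c/\ln(e/c),\,c^2/d\})$.
\end{theorem}

For sparse packing constraints the method gives a direct algorithm. It settles
the problem of Azar and Gamzu, for arbitrary matrices and also for non-monotone
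objectives.

\begin{theorem}\label{th:sparse}
Under $k$-column sparse packing constraints of width $W$, deterministic
polynomial-time algorithms with $O(n^4)$ value queries attain the following
ratios:
\begin{enumerate}
\item[(a)] $\Omega(1/k^{1/\lfloor W\rfloor})$, and
$\Omega(1/(k^{1/\lfloor W\rfloor}+d))$ with $d$ additional matroid constraints.
\item[(b)] $(1-\epsilon)(1-1/e)$ for monotone $f$ and $(1-\epsilon)/e$ for
general $f$, when $0<\epsilon\le1/2$ and $W\ge C\ln(k/\epsilon)/\epsilon^2$ for an
absolute constant $C$.
\end{enumerate}
\end{theorem}

The constant $1-1/e$ is optimal even for a cardinality constraint~\cite{NW}.

The difficulty behind all these results is a correlation. In a truly random set,
the marginal value of an element and its chance of survival are positively
correlated, by the Harris--FKG inequality. In a sample space of polynomial size,
an element may be valuable exactly at the sample points where it is discarded. We
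use two ideas against this. The first is to charge the value of discarded
elements to the value gained while their conflicts were forming. This controls a
short run of a sampling process. The second is to combine many short runs, each
switched on independently with small probability. Their union satisfies an
approximate Harris--FKG inequality, whatever the distributions of the runs are.

The results have three limitations. The exponents in Theorems~\ref{th:main}
and~\ref{th:round} depend on the fixed parameters. We do not know that the
optimal scheme of~\cite{CVZ} for an oracle matroid is explicit, so for that
scheme these two theorems bound only the number of value queries. Finally, for
non-monotone $f$ and $\beta$ close to $1$, the fractional algorithm
of~\cite{CGLSZ} beats $\beta e^{-\beta}$, and we do not derandomize it over
general polytopes.

\medskip\noindent{\bf Other related work.}
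Local search gives deterministic algorithms for intersections of
matroids~\cite{LSV}. Sun, Zhang, Zhang and Zhang~\cite{SZZZ} extended the large
width algorithm of~\cite{AG} to non-monotone functions, with ratio
$1/6-\epsilon$. Chan, Jiang, Tang and Wu~\cite{CJTW} gave a deterministic online
algorithm for sparse packing with ratio $\Omega(1/k)$ when the width is bounded
away from $1$. Brubach, Sankararaman, Srinivasan and Xu~\cite{BSSX} improved the
constant of~\cite{BKNS} at width $1$. For bipartite matchings, non-monotone
schemes achieve a strictly better balance than monotone ones~\cite{BZ,NV}.

\section{Submodular Maximization with Small Distributions}\label{sec:core}

This section develops the sampling procedure used by all our algorithms. The
random process it follows is a discrete form of the Poisson clocks
of~\cite{CCPV}. We keep the support small by preserving only selected
expectations, a technique of Koller and Megiddo~\cite{KM} that Buchbinder and
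Feldman~\cite{BF18} also used for submodular maximization. Running times count
arithmetic operations. We write $a^+=\max\{a,0\}$ and $w(I)=\sum_{j\in I}w_j$.

\subsection{The algorithm}

The procedure receives a non-negative submodular function $g$, which is monotone
whenever $f$ is. It also receives a duration $\tau\in(0,1]$ and a number of steps
$N\ge2n$, by default $N=2n$. Let $\theta=\tau/N$. A \emph{draw at rate}
$x\in[0,1]^n$ is a random symbol $\xi$ that equals each $j\in[n]$ with probability
$\theta x_j$, and equals $\bot$ otherwise. Note that $\Pr[\xi=\bot]\ge1/2$.

A \emph{history} $\sigma$ is a sequence of such symbols. It determines two sets
$S\subseteq R$, initially empty, and a weight vector $w$, initially zero. A drawn
element $j$ always joins $R$. If $g_S(j)>0$, it also receives the weight
$w_j=u_j(S)$ and then joins $S$. The \emph{weight functions} $u_j$ are part of
the input. They are non-negative and non-increasing in $S$, and vanish unless
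$g_S(j)>0$. By default $u_j(S)=g_S(j)^+$.

The constraints enter through \emph{penalties} $\phi_j$, which are non-negative
functions of the history, by default zero. We say that they have \emph{drift}
$\Lambda$ if they vanish on the empty history and
\begin{equation}\label{eq:drift}
\phi_j(\sigma j)=\phi_j(\sigma\bot),\qquad
\E_\xi\,\phi_j(\sigma\xi)\le\phi_j(\sigma)+\theta\Lambda
\end{equation}
for every $j$, every history $\sigma$ of length less than $N$, and every rate
that the run may use. The input may also contain further functions of the
history, called \emph{tests}. The \emph{tracked functions} are the tests and
\[
g(S),\qquad w(S),\qquad \sum_jw_j\phi_j,\qquad
\one[j\in S]\ \text{ and }\ u_j(S)\phi_j\ \text{ for each }j.
\]
There are two modes. In \emph{fixed mode} a rate $x$ is given. In \emph{greedy
mode} the rates are chosen from $P$, and the default weight functions are used.

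\begin{algorithm}[h]
\caption{Deterministic Sampling}\label{alg:sample}
\begin{algorithmic}[1]
\Require $g$, $\tau$, $N$, a mode, weight functions, penalties and tests
\State $\mu_0\gets$ the point mass on the empty history
\For{$t\gets0$ to $N-1$}
\State In fixed mode let $x^t=x$; in greedy mode let $x^t\in P$ maximize
$\sum_jx^t_j\,\E_{\mu_t}u_j(S)$
\State $\nu\gets$ the law of $\sigma\xi$, for $\sigma\sim\mu_t$ and an
independent draw $\xi$ at rate $x^t$
\State\label{line:reduce} Reduce the support of $\nu$, keeping all tracked
expectations, to obtain $\mu_{t+1}$
\EndFor
\State return $\mu_N$
\end{algorithmic}
\end{algorithm}

In line~\ref{line:reduce} we apply Carath\'eodory's theorem, implemented by
Gaussian elimination. This leaves at most $2n+4$ histories, plus one for each
test.

\subsection{Analysis}

We write $\E_t$ for expectation under $\mu_t$, and use the following facts.
\begin{itemize}
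\item[(F1)] If $h$ is non-negative and submodular, and a random set $A$ contains
each element with probability at most $q$, not necessarily independently, then
$\E h(A)\ge(1-q)h(\emptyset)$~\cite[Lemma~2.2]{BFNS}.
\item[(F2)] Let the elements of $S$ be inserted one at a time, and let $v_j$ be
the marginal value of $j$ at its insertion. By submodularity,
$f(I)\ge f(\emptyset)+v(I)$ for all $I\subseteq S$, with equality for $I=S$.
\item[(F3)] For $t,\kappa\in[0,1]$, we have $\alpha(t)\ge t(1-t)$ and
$\alpha(\kappa t)\ge\kappa\,\alpha(t)$.
\end{itemize}

\begin{claim}\label{cl:rec}
Let $N\theta=\tau\le1$ and $V_0,V\ge0$. Suppose that
$V_{t+1}\ge(1-\theta)V_t+\theta q_tV$ for $0\le t<N$, where $q_t=1$ if $f$ is
monotone and $q_t=(1-\theta)^t$ otherwise. Then
$V_N\ge(1-\tau)V_0+\alpha(\tau)V$.
\end{claim}
\begin{proof}
Unroll the recurrence. The coefficient of $V_0$ is $(1-\theta)^N\ge1-\tau$. The
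coefficient of $V$ is $1-(1-\theta)^N\ge1-e^{-\tau}$ in the first case, and
$\tau(1-\tau/N)^{N-1}\ge\tau e^{-\tau}$ in the second.
\end{proof}

\begin{lemma}\label{lem:value}
Let $T$ be a random set whose vector of marginal probabilities is at most $x$ in
fixed mode, or lies in $P$ in greedy mode. Then
\[
\E_N\,g(S)\ge(1-\tau)g(\emptyset)+\alpha(\tau)\,\E g(T).
\]
Moreover, $\Pr_{\mu_N}[j\in S]\le\theta\sum_tx^t_j$ for every $j$.
\end{lemma}
\begin{proof}
Step $t$ increases $\Pr[j\in S]$ by at most $\theta x^t_j\Pr[j\notin S]$, since
this probability is tracked. This gives the last assertion, and also
$\Pr_{\mu_t}[j\in S]\le1-(1-\theta)^t$. Take $T$ independent of $S$. By
monotonicity or by (F1), $\E_t\,g(S\cup T)\ge q_t\,\E g(T)$. By the choice of
$x^t$ and submodularity,
\[
\E_{t+1}g(S)-\E_tg(S)=\theta\sum_jx^t_j\,\E_t[g_S(j)^+]
\ge\theta\,\E_t\sum_{j\in T}g_S(j)^+\ge\theta\,\E_t[g(S\cup T)-g(S)].
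\]
Now apply Claim~\ref{cl:rec}.
\end{proof}

The next lemma is the charging argument. It assumes nothing about the
correlation between weights and penalties.

\begin{lemma}\label{lem:penalty}
If the penalties have drift $\Lambda$, then
$\E_N\sum_jw_j\phi_j\le3\tau\Lambda\,\E_Nw(S)$.
\end{lemma}
\begin{proof}
Let $U_j(t)=\E_tu_j(S)$, $M_t=\E_tw(S)$ and $L_t=\E_t\sum_jw_j\phi_j$. By
definition,
\begin{equation}\label{eq:w}
w_j(\sigma\xi)=w_j(\sigma)+\one[\xi=j]\,u_j(S(\sigma)),
\end{equation}
so $M_{t+1}-M_t=\theta\langle x^t,U(t)\rangle$. Define
\[
C_j(t)=\E_{\sigma\sim\mu_t}\big[u_j(S(\sigma))\,\E_\xi\phi_j(\sigma\xi)\big],
\qquad C_j(-1)=0 .
\]
Since $u_j$ is non-increasing and $u_j(S)\phi_j$ is tracked, we have
$\E_t[u_j(S)\phi_j]\le C_j(t-1)$. For $t=0$ this holds because $\phi_j$ starts at
zero. Hence $C_j(t)\le C_j(t-1)+\theta\Lambda U_j(t)$ by~\eqref{eq:drift}. In both
modes $\langle x^t,U(s)\rangle\le\langle x^s,U(s)\rangle$, and therefore
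\[
\sum_jx^t_jC_j(t)\le\theta\Lambda\sum_{s\le t}\langle x^t,U(s)\rangle
\le\Lambda M_{t+1}.
\]
Also $\phi_j(\sigma j)=\phi_j(\sigma\bot)\le2\,\E_\xi\phi_j(\sigma\xi)$, as
$\Pr[\xi=\bot]\ge1/2$. Multiplying~\eqref{eq:w} by $\phi_j(\sigma\xi)$, summing
over $j$ and taking expectations gives
\[
L_{t+1}\le L_t+\theta\Lambda M_t+2\theta\sum_jx^t_jC_j(t)
\le L_t+3\theta\Lambda M_N .
\]
The lemma follows by summing over the $N$ steps.
\end{proof}

Matroids can be handled without penalties. Given $d$ matroids, let $J_i$ be a
maximum weight subset of $S$ that is independent in the $i$th one. The
\emph{deficit} of a history is $\Delta=\sum_{i=1}^dw(S\setminus J_i)$.

\begin{lemma}\label{lem:matroid}
If every $x^t$ lies in all $d$ matroid polytopes and $\Delta$ is a test, then
$\E_N\Delta\le d\tau\,\E_Nw(S)$.
\end{lemma}
\begin{proof}
Fix a history and one of the matroids. For $a>0$ let $S_a=\{j:w_j\ge a\}$. By the
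optimality of the greedy algorithm, this matroid contributes
$\int_0^\infty(|S_a|-\operatorname{rank}S_a)\,da$ to $\Delta$. Drawing $j$
increases the integrand by at most one, and only if
$j\in\operatorname{span}S_a$. The expected increase is thus at most
\[
\theta\int_0^\infty x^t(\operatorname{span}S_a)\,da
\le\theta\int_0^\infty\operatorname{rank}S_a\,da\le\theta\,w(S).
\]
Sum over the matroids and the steps, using $\E_tw(S)\le\E_Nw(S)$.
\end{proof}

\section{Submodular Maximization with Contention Resolution}\label{sec:crs}

We now prove Theorems~\ref{th:main} and~\ref{th:round}. A loss of $O(\epsilon)$
suffices, so we assume that $1/\epsilon$ is an integer larger than $20$. We also
assume that the scheme is explicit. For any other scheme, tasks (E1) and (E2) can
be solved exhaustively from its description, with no queries to $f$.

\subsection{The algorithm}

A \emph{block} built from a distribution $\mu$ on histories is \emph{off} with
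probability $1-\delta$, and is otherwise a history drawn from $\mu$. A block that
is off has empty sets and zero weights. Both stages of the algorithm construct a
constant number of independent blocks, one after another. We denote the sets and
weights of block $s$ by $R_s$, $S_s$ and $w_{sj}$. Subscripts such as $S_{<s}$
denote unions. Auxiliary random sets are independent of the blocks and of each
other.

The first stage solves the relaxation.

\begin{algorithm}[h]
\caption{Relaxation}\label{alg:relax}
\begin{algorithmic}[1]
\Require $f$, $P$, $\beta$, $\epsilon$
\State $\ell\gets\epsilon^{-3}$, $\tau\gets\beta\epsilon$,
$\delta\gets\epsilon^2/(1+\epsilon^2)$
\For{$s\gets1$ to $\ell$}
\State Run Algorithm~\ref{alg:sample} in greedy mode for duration $\tau$, with
$g(A)=\E f(A\cup S_{<s})$
\State Build block $s$ from its output $\mu^s$
\EndFor
\State return $z$, where $z_T=\epsilon^2\sum_s\Pr_{\mu^s}[S=T]$
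\end{algorithmic}
\end{algorithm}

The second stage works with a fixed rate $x$. Elements with $x_j=0$ are deleted.
Let $Q(t)$ contain each $j$ independently with probability $1-e^{-tx_j}$. The
union of independent copies of $Q(t)$ and $Q(t')$ has the law of $Q(t+t')$. Call
a function $h:2^{[n]}\to[0,1]$ \emph{estimable} if its expectation under any
product distribution can be approximated as in (E1).

A \emph{guarded run} is a run of Algorithm~\ref{alg:sample} in fixed mode whose
penalties and tests are derived from the following data:
\begin{itemize}
\item Numbers $\eta>0$ and $c_0,\zeta\in(0,1]$. We set
$N=\lceil3n^2(\eta+1/\zeta)\rceil$.
\item For each $j$, an estimable \emph{guard} $\psi_j$ with
$\psi_j(A)=\psi_j(A\setminus\{j\})$. For a history of length $t$, let
\[
p_j=\E\,\psi_j\big(R\cup Q(\eta+\tau-t\theta)\big).
\]
The penalty $\phi_j$ approximates $\varphi(p_j)$ from above within $\theta^2$,
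where $\varphi(p)=\big((1-\sqrt{p/c_0})^+\big)^2$. It is computed from $t$ and
$R\setminus\{j\}$ alone, and is set to zero on the empty history.
\item A list of estimable \emph{protected functions} $h$. For each of them we use
as a test an approximation of $\E\,h(R\cup Q(\tau-t\theta))$ within $\theta^2$.
\end{itemize}
The extra time $\eta$ is never sampled. Its role is to make $p_j$ change slowly.

Given $z$ as in Theorem~\ref{th:round}, we may assume that $\sum_Tz_T=K\ge1$, by
increasing $z_\emptyset$. Let $T$ be a random set with law $z/K$, and let
$x_j=\Pr[j\in T]$, so that $\load(z)=Kx$. Set
\[
\tau=\frac{\epsilon^3}{K\lceil\ln(e/c)\rceil},\qquad
\ell=\left\lceil\frac{K^2}{\epsilon\tau^2}\right\rceil,\qquad
\delta=\frac{(1-3\epsilon)K}{\ell\tau},\qquad
\rho=\delta\tau(1-\tau),
\]
and $\eta=\epsilon K$, $c_0=(1-2\epsilon)c$, $\zeta=\epsilon c/\ell$. Note that
$\delta\le\epsilon$ and $\ell\delta^2\le\epsilon$.

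Until block $s$ is built, it is represented by two auxiliary sets. In the
objective we use $T_s$, which is a copy of $T$ with probability $\rho$ and is
empty otherwise. In the scheme we use $Z_s$, which is a copy of $Q(\tau)$ with
probability $\delta$ and is empty otherwise. Let
\[
H_s=Q(\eta)\cup R_{\le s}\cup Z_{>s},\qquad
H_s^-=Q(\eta)\cup R_{<s}\cup Z_{>s},\qquad
M_s=\E\sum_jw_{sj}.
\]

\begin{algorithm}[h]
\caption{Rounding}\label{alg:round}
\begin{algorithmic}[1]
\Require $f$, $z$, $\pi$, $\epsilon$
\For{$s\gets1$ to $\ell$}
\State Build block $s$ from a guarded run at rate $x$ for duration $\tau$, with
\Statex\qquad\quad objective $g(A)=\E f(A\cup S_{<s}\cup T_{>s})$,
\Statex\qquad\quad weight functions
$u_j(A)=\one[g_A(j)>0]\cdot\E[f_{A\cup S_{<s}}(j)^+]$,
\Statex\qquad\quad guards $\psi_j(A)=\E\,\pi_j(A\cup R_{<s}\cup Z_{>s})$,
\Statex\qquad\quad protected functions
$A\mapsto\E\,\pi_j(A\cup H_s^-\cup Q(\tau))$ for each $j$,
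\Statex\qquad\quad and $A\mapsto M_r^{-1}\,\E\sum_jw_{rj}\,\pi_j(A\cup H_s^-)$
for each $r<s$ with $M_r>0$
\EndFor
\For{every joint outcome of the $\ell$ blocks}
\State Insert the elements of $S_1,\dots,S_\ell$ block by block, in the order in
which they joined
\State Let $v_j$ be the positive part of the marginal $f$-value of $j$ at its
first insertion, or $0$ if none
\State Apply (E2) to $R_{\le\ell}$ and $v$ with $\gamma=\epsilon$, and remove the
elements with $v_j=0$ to get $I$
\EndFor
\State return the most valuable of the sets $I$
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

\noindent{\bf Correctness.}
The output is feasible by (E2), since $\cI$ is down-closed. Every $g$ is
non-negative and submodular, and every $u_j$ is non-increasing. Each block has
$O(n+\ell)$ outcomes, and $\ell$ is a constant. Hence $g$ and $u_j$ can be
evaluated exactly with polynomially many queries, and the last loop has
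polynomially many iterations. Condition on the earlier blocks and on which sets
$Z_r$ are copies of $Q(\tau)$. All remaining randomness in a guard or a protected
function is then a product distribution, so these functions are estimable by
(E1).

\medskip\noindent{\bf Approximation.}
We start with the first stage.

\begin{lemma}\label{lem:relax}
Algorithm~\ref{alg:relax} returns $z$ with $\sum_Tz_T=1/\epsilon$,
$\load(z)\in\beta P$ and $G(z)\ge(1-3\epsilon)\alpha(\beta)f(S^*)$.
\end{lemma}
\begin{proof}
We use the parameters of Algorithm~\ref{alg:relax}. The total mass is
$\ell\epsilon^2=1/\epsilon$. By Lemma~\ref{lem:value}, the marginal vector of $S$
under $\mu^s$ lies in $\tau P$. Hence
$\load(z)\in\ell\epsilon^2\tau P=\beta P$.

Let $V_s=\E f(S_{\le s})$. Lemma~\ref{lem:value} with $T=S^*$, together with
(F3), gives
\[
V_s\ge(1-\delta\tau)V_{s-1}+\delta\tau(1-\tau)\,\E f(S^*\cup S_{<s}).
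\]
The last expectation is at least $f(S^*)$ for monotone $f$. In general it is at
least $(1-\delta\tau)^{s-1}f(S^*)$ by (F1), as each $S_r$ contains a given
element with probability at most $\delta\tau$. Since
$\ell\delta\tau=\beta/(1+\epsilon^2)$, Claim~\ref{cl:rec} and (F3) give
$V_\ell\ge(1-2\epsilon)\alpha(\beta)f(S^*)$.

The union that defines $G(z)$ can be generated by taking a
Poisson$(\epsilon^2)$ number of samples from each $\mu^s$. With probability at
least $1-\ell\epsilon^4=1-\epsilon$, all these numbers are at most one.
Conditioned on this event, they are independent and each equals one with
probability $\delta$. As $f\ge0$, we get $G(z)\ge(1-\epsilon)V_\ell$.
\end{proof}

Next we analyze a guarded run. The following claim is a standard consequence of
the superadditivity of relative entropy; compare~\cite{IMR}.

\begin{claim}\label{cl:entropy}
Let $\Psi\in[0,1]$ be a symmetric function of i.i.d.\ random sets
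$Q_1,\dots,Q_q$, with mean $p>0$. Let $X_i=\E[\Psi\mid Q_i]/p$. Then
$\E(\sqrt{X_1}-1)^2\le\ln(1/p)/q$.
\end{claim}
\begin{proof}
Let $\E'$ denote expectation under the measure with density $\Psi/p\le1/p$. Under
the original measure the $X_i$ are independent with mean one. By Jensen's
inequality,
\[
q\,\E[X_1\ln X_1]=\E'\ln\prod_iX_i\le\ln\E'\prod_iX_i\le\ln(1/p).
\]
Finally, $a\ln a-a+1\ge(\sqrt a-1)^2$ for $a\ge0$, because
$\ln a\ge2(1-1/\sqrt a)$ for $a>0$.
\end{proof}

\begin{lemma}\label{lem:guard}
Consider any guarded run in which $\E\,\psi_j(Q(\eta+\tau))\ge c_0$ for all $j$.
Then
\begin{enumerate}
\item[(a)] $|\E_Nh(R)-\E\,h(Q(\tau))|\le\zeta$ for every protected function $h$;
\item[(b)] $\E_N\sum_jw_jp_j\ge
c_0\big(1-5\sqrt{\tau\ln(e/c_0)/\eta}\,\big)\,\E_Nw(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
An \emph{ideal step} adds a copy of $Q(\theta)$ to $R$ in place of one draw. Let
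$a=\theta\sum_jx_j$. An ideal step samples a Poisson$(a)$ number of elements in
proportion to $x$, and a draw samples a Bernoulli$(a)$ number. The total
variation distance between the two is therefore at most $a^2\le\theta^2n^2$.

The quantity $\E\,h(R\cup Q(\tau-t\theta))$ is a martingale under ideal steps.
So its expectation changes by at most $\theta^2n^2$ from $\mu_t$ to $\nu$, and by
at most $2\theta^2$ from $\nu$ to $\mu_{t+1}$. The total change is at most
$3N\theta^2n^2\le3n^2/N\le\zeta$, which proves (a).

For (b), we bound the drift. By assumption $\varphi(p_j)=0$ on the empty
history, so $\varphi(p_j)\le\phi_j\le\varphi(p_j)+\theta^2$ on all histories. The
equality in~\eqref{eq:drift} holds by construction. Fix $j$ and a history of
length $t<N$, and write $p=p_j$. If $p=0$, an ideal step leaves it unchanged.
Suppose that $p>0$. The remaining time is at least $\eta+\theta$, so the random
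set in the definition of $p_j$ is the union of $q=\lceil\eta/\theta\rceil$
independent copies of $Q(\theta)$ and an independent remainder. Average over the
remainder and apply Claim~\ref{cl:entropy}. We find that an ideal step replaces
$p$ by $pX$, where $\E X=1$ and
\[
2-2\,\E\sqrt X=\E(\sqrt X-1)^2\le(\theta/\eta)\ln(1/p).
\]
If $p\ge c_0$, then $\varphi(pX)\le(1-\sqrt X)^2$, so
$\E\varphi(pX)\le(\theta/\eta)\ln(1/c_0)$. If $p<c_0$, then
\[
\E\varphi(pX)-\varphi(p)\le\E\big(1-\sqrt{pX/c_0}\big)^2-\big(1-\sqrt{p/c_0}\big)^2
=\sqrt{p/c_0}\,\big(2-2\,\E\sqrt X\big),
\]
and $\sqrt{p/c_0}\ln(1/p)\le\ln(1/c_0)+\sqrt{p/c_0}\ln(c_0/p)\le\ln(e/c_0)$. In
all cases, an ideal step increases $\varphi(p_j)$ by at most
$(\theta/\eta)\ln(e/c_0)$ in expectation. Since $0\le\varphi\le1$, passing to a
draw and to $\phi_j$ adds at most $\theta^2n^2+\theta^2\le\theta/\eta$. Thus the
penalties have drift $2\ln(e/c_0)/\eta$.

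Lemma~\ref{lem:penalty} now gives
$\E_N\sum_jw_j\varphi(p_j)\le(6\tau\ln(e/c_0)/\eta)\,\E_Nw(S)$. Every $p\ge0$
satisfies $p\ge c_0(1-2\sqrt{\varphi(p)})$. So (b) follows from the
Cauchy--Schwarz inequality and $2\sqrt6<5$.
\end{proof}

We turn to Algorithm~\ref{alg:round}. The next two lemmas show that its blocks
retain the value of $z$, and that the scheme keeps almost a $c$ fraction of their
weight.

\begin{lemma}\label{lem:hybrid}
$\E f(S_{\le\ell})\ge(1-6\epsilon)\,G(z)$.
\end{lemma}
\begin{proof}
Let $V_s=\E f(S_{\le s}\cup T_{>s})$, and let $g$ be the objective of block $s$.
By definition and by Lemma~\ref{lem:value},
\[
V_{s-1}=(1-\rho)g(\emptyset)+\rho\,\E g(T),\qquad
V_s\ge(1-\delta\tau)g(\emptyset)+\rho\,\E g(T).
\]
Hence $V_s\ge(1-2\delta\tau^2)V_{s-1}$, and
$V_\ell\ge(1-2K\tau)V_0\ge(1-\epsilon)V_0$.

Let $T'$ be the union of a Poisson$(\rho)$ number of copies of $T$. A
non-negative submodular function $h$ is subadditive, so
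$\E h(T')\le e^{-\rho}h(\emptyset)+\rho\,\E h(T)$. Therefore
\[
\E h(T_s)\ge(1-\rho)e^\rho\,\E h(T')\ge(1-\rho^2)\,\E h(T').
\]
Replacing the sets $T_s$ by copies of $T'$ one at a time gives
$V_0\ge(1-\ell\rho^2)G(\kappa z)\ge(1-\epsilon)G(\kappa z)$, where
$\kappa=\ell\rho/K\in[1-4\epsilon,1]$.

It remains to show that $G(\kappa z)\ge\kappa G(z)$. Condition on the picks for
$z$, and let $Y$ be their union. Keeping each pick independently with probability
$\kappa$ generates the picks for $\kappa z$. Each element of $Y$ is lost with
probability at most $1-\kappa$. Apply (F1) to $A\mapsto f(Y\setminus A)$.
\end{proof}

\begin{lemma}\label{lem:survive}
For every block $r$, we have
$\E\sum_jw_{rj}\,\pi_j(R_{\le\ell})\ge(1-11\epsilon)\,c\,M_r$.
\end{lemma}
\begin{proof}
Let $a_{sj}=\E\,\pi_j(H_s\cup Q(\tau))$. The set $H_0\cup Q(\tau)$ has the law of
$Q(\eta+\tau+\tau X)$, where $X$ is Binomial$(\ell,\delta)$. The variable
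$\tau X$ has mean $(1-3\epsilon)K$ and variance at most $\tau K$, and
$\eta+\tau\le2\epsilon K$. By Chebyshev's inequality, $\eta+\tau+\tau X$ exceeds
$K$ with probability at most $\tau/(\epsilon^2K)\le\epsilon$. For $t\le K$, the
set $Q(t)$ is stochastically dominated by $R(y)$. Since $\pi$ is monotone,
$a_{0j}\ge(1-\epsilon)c$.

We show by induction that $a_{sj}\ge(1-\epsilon)c-s\zeta$, which is at least
$c_0$. By monotonicity, the guards of block $s$ satisfy
\[
\E\,\psi_j(Q(\eta+\tau))=\E\,\pi_j(H_s^-\cup Q(\tau))\ge a_{s-1,j}\ge c_0 .
\]
So Lemma~\ref{lem:guard} applies to this block. We have $H_{s-1}=H_s^-\cup Z_s$
and $H_s=H_s^-\cup R_s$. Part (a), for the first family of protected functions,
therefore gives $a_{sj}\ge a_{s-1,j}-\zeta$.

Now fix $r$ with $M_r>0$. If block $r$ equals a history $\sigma$, the conditional
expectation of $\pi_j(H_r)$ is exactly $p_j(\sigma)$. Also
$\tau\ln(e/c_0)/\eta\le2\epsilon^2$. Part (b) thus gives
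\[
\E\sum_jw_{rj}\,\pi_j(H_r)\ge c_0(1-8\epsilon)M_r\ge(1-10\epsilon)\,c\,M_r .
\]
For each $s>r$, replacing $H_{s-1}$ by $H_s$ on the left loses at most
$\zeta M_r$, by part (a) for the second family of protected functions. The total
loss is at most $\epsilon cM_r$. Finally, $\pi_j(R_{\le\ell})\ge\pi_j(H_\ell)$.
\end{proof}

The weight $w_{rj}$ is an average over the other blocks, whereas the true
marginal value of $j$ depends on them. To pass from one to the other, we follow
the correlation argument of~\cite{CVZ}, with the next claim in place of the
Harris--FKG inequality.

\begin{claim}\label{cl:fkg}
Let $F_1,F_2$ be non-negative functions of at most $\ell$ independent blocks, each
of which is off with probability $1-\delta\ge3/4$. Suppose that switching a block
off never decreases $F_1$ or $F_2$. Then
$\E[F_1F_2]\ge(1-2\delta^2)^\ell\,\E F_1\,\E F_2$.
\end{claim}
\begin{proof}
Consider one block first. Both functions are largest when it is off. Unless one
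of them is identically zero, we may scale both maxima to one. Then
$a_i=1-\E F_i\in[0,\delta]$, and $F_1F_2\ge F_1+F_2-1$. Hence
\[
\E[F_1F_2]\ge1-a_1-a_2=\E F_1\,\E F_2-a_1a_2
\ge\Big(1-\frac{\delta^2}{(1-\delta)^2}\Big)\E F_1\,\E F_2 ,
\]
and $(1-\delta)^2\ge1/2$. In general, apply this bound to one block conditioned
on the others. The two conditional expectations again satisfy the hypotheses, so
the claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:round}]
For $j\in S_s$, let $A$ be the set of elements that joined $S_s$ before $j$, and
put $v_{sj}=f_{A\cup S_{<s}}(j)^+$. For $j\notin S_s$, put $v_{sj}=0$. A repeated
insertion has marginal value zero, so the weights in Algorithm~\ref{alg:round}
are $v_j=\sum_sv_{sj}$.

Condition on block $s$. The expectation of $v_{sj}$ is then $w_{sj}$. Switching
another block off decreases neither $v_{sj}$, by submodularity, nor
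$\pi_j(R_{\le\ell})$, by monotonicity of the scheme. As $\ell\delta^2\le\epsilon$,
Claim~\ref{cl:fkg} gives, after averaging over block $s$,
\[
\E[v_{sj}\,\pi_j(R_{\le\ell})]\ge(1-2\epsilon)\,\E[w_{sj}\,\pi_j(R_{\le\ell})].
\]
Sum over $s$ and $j$. By (E2) and Lemma~\ref{lem:survive},
\[
\E\,v(I)\ge(1-14\epsilon)\,c\sum_sM_s=(1-14\epsilon)\,c\;\E\,v(S_{\le\ell}).
\]
All elements of $I$ have positive weight, so (F2) gives
$f(I)\ge f(\emptyset)+v(I)$. It also gives
$f(S_{\le\ell})\le f(\emptyset)+v(S_{\le\ell})$. Since $f(\emptyset)\ge0$,
Lemma~\ref{lem:hybrid} yields
\[
\E f(I)\ge(1-14\epsilon)\,c\;\E f(S_{\le\ell})\ge(1-20\epsilon)\,c\,G(z).
\]
The algorithm returns the best outcome, whose value is at least this average.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Compute $z$ by Algorithm~\ref{alg:relax}. By Lemma~\ref{lem:relax}, the point
$y=\load(z)$ lies in $\beta P$, and $y_j\ge1-e^{-\load_j(z)}$. Apply
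Theorem~\ref{th:round} with $K=1/\epsilon$ and the scheme at $y$, and rescale
$\epsilon$.
\end{proof}

\section{Submodular Maximization with Column Sparse Packing Constraints}

Here a single run of Algorithm~\ref{alg:sample} suffices, because the penalties
can be written down directly. They are exponential potentials in the style
of~\cite{AG}, with one potential for each column. As in~\cite{BKNS}, infeasibility
is repaired by deleting elements at the end.

\subsection{The algorithm}

Let $P$ consist of the points $x\in[0,1]^n$ that satisfy $Ax\le b$ and lie in all
$d$ matroid polytopes. Linear optimization over $P$ takes polynomial
time~\cite{GLS}. Let $\Gamma_j=\{i:A_{ij}>0\}$. If $\Gamma_j$ is empty, we take
$\phi_j=0$.

For part (a) of Theorem~\ref{th:sparse}, let $B=\lfloor W\rfloor$,
$\lambda=ek^{1/B}$ and $a_{ij}=\min\{1,2BA_{ij}/b_i\}$. Write
$a_i(R)=\sum_{j\in R}a_{ij}$, and set
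\[
\tau=\frac1{12\lambda+2d},\qquad
\phi_j=\frac1B\ln\Big(\frac1{|\Gamma_j|}\sum_{i\in\Gamma_j}
\lambda^{a_i(R\setminus\{j\})}\Big).
\]

For part (b), we have $d=0$. We assume $\epsilon<1/9$ and
$W\ge4\ln(k/\epsilon)/\epsilon^2$, and aim at the ratio $(1-9\epsilon)\alpha(1)$.
Let $a_{ij}=WA_{ij}/b_i\in[0,1]$. For $i\in\Gamma_j$, a counter $D_{ij}$ starts at
zero. A draw $\xi$ changes it to
\[
\big(D_{ij}+a_{i\xi}-(1+\epsilon)W\theta\big)^+,
\]
where the term $a_{i\xi}$ is omitted if $\xi\in\{\bot,j\}$. Set
\[
\tau=1-3\epsilon,\qquad
\phi_j=\sum_{i\in\Gamma_j}\frac{e^{\epsilon D_{ij}}-1}{e^{\epsilon^2W}-1}.
\]

\begin{algorithm}[h]
\caption{Column Sparse Packing}\label{alg:sparse}
\begin{algorithmic}[1]
\Require $f$, $A$, $b$, and $d\ge0$ matroids
\State Run Algorithm~\ref{alg:sample} in greedy mode with $g=f$, the above $\tau$
and $\phi_j$, and the test $\Delta$
\State For each history in its output, let
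$I=\{j\in S:\phi_j<1\}\cap J_1\cap\dots\cap J_d$
\State return the most valuable of the sets $I$
\end{algorithmic}
\end{algorithm}

There are $2n$ steps. Each solves one linear program and evaluates $n$ marginal
values on $O(n^2)$ histories, so the algorithm makes $O(n^4)$ queries. We treat
the penalties as exact. Approximating them from above within $\theta\Lambda$ on
non-empty histories at most doubles their drift $\Lambda$, which affects only the
constants.

\subsection{Analysis}

\noindent{\bf Correctness.}

\begin{lemma}\label{lem:feasible}
In both parts, every set $I$ is feasible.
\end{lemma}
\begin{proof}
The set $I$ is independent in each matroid. Suppose that it violates row $i$.
Consider only the elements of $I$ with a positive entry in this row, and let $j$
have the smallest entry. We show that $\phi_j\ge1$, a contradiction.

In part (a), it suffices to prove $a_i(I\setminus\{j\})\ge B$, since then
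$\phi_j\ge\ln(\lambda^B/k)/B=1$. Call $2BA_{ij'}/b_i$ the size of $j'$. Each size
is at most $2$, and the sizes sum to more than $2B$. Let $q$ be the number of
elements other than $j$ of size at least one. If $q\ge B$ we are done, so let
$q\le B-1$. Then $j$ has size less than one, since otherwise there would be only
$q+1\le B$ elements. Hence the other elements of size less than one have total
size more than $2B-2q-1\ge B-q$, as required.

In part (b), we have $a_i(R\setminus\{j\})>W-1$. Therefore
$D_{ij}\ge W-1-(1+\epsilon)\tau W\ge2\epsilon W-1\ge\epsilon W$, and so
$\phi_j\ge1$.
\end{proof}

\noindent{\bf Approximation.}

\begin{lemma}\label{lem:sparse}
The penalties have drift $2\lambda$ in part (a), and $2\epsilon$ in part (b).
\end{lemma}
\begin{proof}
The penalties are non-negative and start at zero, and $\phi_j$ treats the symbols
$j$ and $\bot$ alike. It remains to bound their expected increase at a rate
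$x\in P$.

In part (a), $\sum_{j'}a_{ij'}x_{j'}\le2B$, and $\lambda^a\le1+\lambda a$ for
$a\in[0,1]$. So a draw multiplies each term inside the logarithm by at most
$1+2B\lambda\theta$ in expectation. By Jensen's inequality, the expected increase
of $\phi_j$ is at most $\ln(1+2B\lambda\theta)/B\le2\lambda\theta$.

In part (b), $\sum_{j'}a_{ij'}x_{j'}\le W$, and
$e^{\epsilon a}\le1+\epsilon(1+\epsilon)a$ for $a\in[0,1]$. Before the positive
part is taken, a draw therefore multiplies $e^{\epsilon D_{ij}}$ in expectation by
at most
\[
\big(1+\epsilon(1+\epsilon)W\theta\big)\,e^{-\epsilon(1+\epsilon)W\theta}\le1 .
\]
Taking the positive part adds at most
$1-e^{-\epsilon(1+\epsilon)W\theta}\le2\epsilon W\theta$. Using
$e^a-1\ge ae^{a/2}$ for $a\ge0$, the drift is at most
\[
\frac{2k\epsilon W}{e^{\epsilon^2W}-1}\le\frac{2k}{\epsilon}\,e^{-\epsilon^2W/2}
\le2\epsilon. \qedhere
\]
\end{proof}

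\begin{proof}[Proof of Theorem~\ref{th:sparse}]
The output is feasible by Lemma~\ref{lem:feasible}. Every history satisfies
$w(I)\ge w(S)-\sum_jw_j\phi_j-\Delta$. By Lemmas~\ref{lem:penalty}
and~\ref{lem:matroid}, $\E_Nw(I)\ge(1-3\tau\Lambda-d\tau)\,\E_Nw(S)$, where
$\Lambda$ is the drift from Lemma~\ref{lem:sparse}. Now (F2) and
Lemma~\ref{lem:value} give
\[
\E_Nf(I)\ge(1-3\tau\Lambda-d\tau)\,\alpha(\tau)f(S^*).
\]
In part (a) the coefficient is $\alpha(\tau)/2=\Omega(1/(k^{1/B}+d))$. In part
(b) it is at least $(1-6\epsilon)\alpha(1-3\epsilon)\ge(1-9\epsilon)\alpha(1)$,
and we rescale $\epsilon$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AG} Y.~Azar and I.~Gamzu. Efficient submodular function maximization
under linear packing constraints. \emph{ICALP}, 2012. arXiv:1007.3604.
\bibitem{BKNS} N.~Bansal, N.~Korula, V.~Nagarajan and A.~Srinivasan. On
$k$-column sparse packing programs. \emph{IPCO}, 2010.
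\bibitem{BSSX} B.~Brubach, K.~A. Sankararaman, A.~Srinivasan and P.~Xu.
Algorithms to approximate column-sparse packing problems. \emph{SODA}, 2018.
\bibitem{BZ} S.~Bruggmann and R.~Zenklusen. An optimal monotone contention
resolution scheme for bipartite matchings via a polyhedral viewpoint.
\emph{Math. Program.}, 2022.
\bibitem{BF18} N.~Buchbinder and M.~Feldman. Deterministic algorithms for
submodular maximization problems. \emph{ACM Trans. Algorithms}, 2018.
\bibitem{BF24} N.~Buchbinder and M.~Feldman. Deterministic algorithm and faster
algorithm for submodular maximization subject to a matroid constraint.
\emph{FOCS}, 2024.
\bibitem{BF25} N.~Buchbinder and M.~Feldman. Extending the extension:
Deterministic algorithm for non-monotone submodular maximization. \emph{STOC},
2025. arXiv:2409.14325.
\bibitem{BFNS} N.~Buchbinder, M.~Feldman, J.~Naor and R.~Schwartz. Submodular
maximization with cardinality constraints. \emph{SODA}, 2014.
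\bibitem{CCPV} G.~Calinescu, C.~Chekuri, M.~P\'al and J.~Vondr\'ak. Maximizing a
monotone submodular function subject to a matroid constraint. \emph{SIAM J.
Comput.}, 2011. Preliminary versions in \emph{IPCO} 2007 and \emph{STOC} 2008.
\bibitem{CJTW} T-H.~H. Chan, S.~H.-C. Jiang, Z.~G. Tang and X.~Wu. Online
submodular maximization problem with vector packing constraint. \emph{ESA}, 2017.
\bibitem{CVZ} C.~Chekuri, J.~Vondr\'ak and R.~Zenklusen. Submodular function
maximization via the multilinear relaxation and contention resolution schemes.
\emph{SIAM J. Comput.}, 2014.
\bibitem{CGLSZ} S.~Chen, Y.~Gao, K.~Lin, X.~Sun and J.~Zhang. The optimal
approximation threshold for nonnegative DR-submodular maximization under
down-closed convex constraints. arXiv:2612.50790.
\bibitem{FNS} M.~Feldman, J.~Naor and R.~Schwartz. A unified continuous greedy
algorithm for submodular maximization. \emph{FOCS}, 2011.
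\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver. \emph{Geometric
Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{IMR} R.~Impagliazzo, C.~Moore and A.~Russell. An entropic proof of
Chang's inequality. \emph{SIAM J. Discrete Math.}, 2014.
\bibitem{KM} D.~Koller and N.~Megiddo. Constructing small sample spaces
satisfying given constraints. \emph{SIAM J. Discrete Math.}, 1994.
\bibitem{LSV} J.~Lee, M.~Sviridenko and J.~Vondr\'ak. Submodular maximization
over multiple matroids via generalized exchange properties. \emph{Math. Oper.
Res.}, 2010.
\bibitem{NW} G.~L. Nemhauser and L.~A. Wolsey. Best algorithms for approximating
the maximum of a submodular set function. \emph{Math. Oper. Res.}, 1978.
\bibitem{NV} P.~Nuti and J.~Vondr\'ak. Towards an optimal contention resolution
scheme for matchings. \emph{IPCO}, 2023.
\bibitem{SZZZ} X.~Sun, J.~Zhang, S.~Zhang and Z.~Zhang. Improved deterministic
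algorithms for non-monotone submodular maximization. arXiv:2208.14388.
\end{thebibliography}

\appendix
\section{Submodular Maximization with Non-monotone Schemes}

Lemma~\ref{lem:guard} does not require monotone guards, so a single guarded run
applies to any scheme.

\begin{proof}[Proof of Theorem~\ref{th:any}]
Intersect $P$ with the $d$ matroid polytopes. Linear optimization remains
polynomial, by the equivalence of optimization and separation~\cite{GLS}. Run
Algorithm~\ref{alg:sample} in greedy mode with $g=f$ and duration one. Let
$x\in P$ be the average of its rates, and let $T$ be its random set $S$. By
Lemma~\ref{lem:value}, the marginal vector of $T$ is at most $x$, and
$\E f(T)\ge f(S^*)/e$.

Delete the elements with $x_j=0$, and let $\pi$ be the scheme at $\beta x$. Since
$1-e^{-\beta x_j}\le\beta x_j$, we can write $R(\beta x)=Q(\beta)\cup Z$ for an
independent set $Z$ with a product distribution. Make a guarded run at rate $x$,
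with $g=f$, the default weight functions, the additional test $\Delta$, and
\[
\tau=\min\Big\{\frac{\beta}{200\ln(e/c)},\frac{c}{4d}\Big\},\quad
\eta=\beta-\tau,\quad c_0=c,\quad\zeta=1,\quad
\psi_j(A)=\E\,\pi_j(A\cup Z).
\]
The second term in the minimum is omitted if $d=0$. We have
$\E\,\psi_j(Q(\eta+\tau))=\E\,\pi_j(R(\beta x))\ge c$ and $\eta\ge\beta/2$. Hence
Lemma~\ref{lem:guard}(b) gives $\E_N\sum_jw_jp_j\ge(c/2)\,\E_Nw(S)$.

Fix a history in the output. Then $\sum_jw_jp_j=\E\sum_jw_j\pi_j(R')$, where
$R'=R\cup Q(\eta)\cup Z$ has a product distribution. Using (E1) and conditional
expectations, fix an outcome $R'\supseteq S$ with
$\sum_jw_j\pi_j(R')\ge\sum_jw_jp_j-c\,w(S)/16$. Apply (E2) to $R'$ and $w$ with
$\gamma=c/16$, and intersect the result with $S,J_1,\dots,J_d$. This gives a
feasible set $I\subseteq S$ with
\[
w(I)\ge\sum_jw_jp_j-\frac c8\,w(S)-\Delta .
\]
By Lemma~\ref{lem:matroid}, $\E_N\Delta\le(c/4)\,\E_Nw(S)$, so
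$\E_Nw(I)\ge(c/8)\,\E_Nw(S)$. By (F2) and Lemma~\ref{lem:value}, the best of the
sets $I$ has value at least
$(c/8)\,\alpha(\tau)\,\E f(T)=\Omega(c\tau)\,f(S^*)$. The guarded run has
$O(n^2)$ steps and keeps $O(n)$ histories. All accuracies are inverse polynomial
in $n$, $d$, $1/\beta$ and $1/c$, which gives the stated running time.
\end{proof}

\end{document}
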